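# Spectral flow for reducible solutions to the Vafa-Witten equations with any mass: a short proof

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Taubes determined, up to a bounded error, the spectral flow of the linearized massive Vafa-Witten equations along diverging sequences of reducible solutions. When the self-dual 2-form of these solutions has zeros, his theorem assumes that the mass is small. This article gives a short proof of the theorem and removes that assumption. Completing a square shows that the connection can be flattened near the zero locus at the cost of a bounded spectral flow. A conjugate-linear term then makes the zeroth order part of the operator invertible everywhere, after which the spectral flow is the index of a Dirac operator on the original manifold.

## 1. Introduction

Let $X$ be a closed, oriented Riemannian 4-manifold and let $P\to X$ be a principal SO(3) bundle. The Vafa-Witten equations [VW] with mass $m\in\mathbb R$ concern a connection $A$ on $P$ and a section $\omega$ of $\Lambda^+\otimes\mathrm{ad}(P)$:

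$$F_A^+-\tfrac12[\omega;\omega]-m\omega=0,\qquad d_A\omega=0. \tag{1.1}$$

The term $[\omega;\omega]$ is made from commutators of the components of $\omega$, and it vanishes for all solutions considered here.

Taubes [T1] constructed diverging sequences of reducible solutions to (1.1) and showed that a single number decides whether the spectral flow of the linearized equations stays bounded along such a sequence. (A different class of sequences is treated in [T2].) This article proves his theorem anew, together with its uniform version. No lemma from [T1] is used.

**a) The operator and its spectral flow**

Set $\mathbb V=(\Lambda^+\oplus\underline{\mathbb R})\oplus T^*X$. A local oriented orthonormal frame $\{v_\alpha\}$ for $TX$, with dual frame $\{v^\alpha\}$, gives the oriented frame $\frac1{\sqrt2}(v^{23}+v^{14},\,v^{31}+v^{24},\,v^{12}+v^{34})$ for $\Lambda^+$. These frames identify both summands of $\mathbb V$ with the quaternions, whose basis is taken to be $(\mathbf e_1,\mathbf e_2,\mathbf e_3,\mathbf e_4)=(\mathbf i,\mathbf j,\mathbf k,1)$. For $\alpha\le4$ and $k\le3$, define

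$$\gamma_\alpha(u,a)=(-\bar{\mathbf e}_\alpha a,\ \mathbf e_\alpha u),\qquad \rho_k(u,a)=(-u\mathbf e_k,\ a\mathbf e_k),\qquad\Gamma(u,a)=(u,-a).$$

The tensors $\gamma$, $\rho$ and $\Gamma$ are parallel, and they have the following properties.

- The $\gamma_\alpha$ and $\rho_k$ are seven antisymmetric, mutually anticommuting matrices with square $-1$.
- $\Gamma$ anticommutes with each $\gamma_\alpha$ and commutes with each $\rho_k$.
- The matrices $R_k=\Gamma\rho_k$ commute with each $\gamma_\alpha$, and $R_1R_2=R_3$.

Let $D_A=\gamma_\alpha\nabla_{A\alpha}$. The operator studied in [T1] is the gauge fixed linearization of (1.1). As in (3.4) there, it is the following self-adjoint operator on $\mathbb V\otimes\mathrm{ad}(P)$:

$$\mathcal D=D_A+\tfrac1{\sqrt2}\rho_k[\omega_k,\cdot\,]-\tfrac12m(\Gamma+1). \tag{1.2}$$

Let $\mathrm{sf}(A,\omega)$ denote the spectral flow from $D_A+\Gamma$ to $\mathcal D$. The operator $D_A+\Gamma$ is invertible for every $A$, because its square is $D_A^2+1$. The spectral flow between two versions of (1.2) is therefore the difference of their values of $\mathrm{sf}$. In particular, measuring from a fixed reference pair only shifts $\mathrm{sf}$ by a constant.

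**b) The theorems**

Call a solution to (1.1) *reducible* if

$$\omega=\tfrac1{\sqrt2}\,r\,\varsigma\,\sigma , \tag{1.3}$$

where $r>0$, where $\varsigma$ is a section of $\Lambda^+\otimes\mathcal I$ with $L^2$ norm 1 for some Euclidean real line bundle $\mathcal I$, and where $\sigma$ is an $A$-parallel unit section of $\mathrm{ad}(P)\otimes\mathcal I$. In this case $F_A=\frac12F\sigma$ with $F$ a closed, $\mathcal I$-valued 2-form.

Assume that $\varsigma$ vanishes transversally, so that its zero locus $Z$ is a finite, possibly empty, union of circles. Let $K\to X-Z$ be the orthogonal complement of $\varsigma$ in $\Lambda^+$. The cross product with $\varsigma$ gives $K$ an orientation, twisted by $\mathcal I$.

As in Section 5h of [T1], let $\Sigma$ be the zero locus of a transversal section of $K$, chosen so that the closure of $\Sigma$ is a 2-chain whose boundary runs twice along each circle of $Z$. (Near $Z$, the projection to $K$ of a nowhere zero section of $\Lambda^+$ will do.) The orientation of $\Sigma$ is also twisted by $\mathcal I$, so $F$ can be integrated over $\Sigma$.

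The basic examples come from a Hermitian line bundle $L$ with $c_1(L)^2=0$ and a connection $\hat A$ on $L$ with harmonic curvature. For $q\ge1$, let $A_q$ be the induced SO(3) connection on $L^q\oplus\underline{\mathbb R}$ and let $\omega_q=\frac1mF_{A_q}^+$. This pair is a reducible solution with $\mathcal I$ trivial and $F=-iqF_{\hat A}$. Define $\Sigma$ using $-iF^+_{\hat A}$, and set

$$n=\frac1{2\pi}\int_\Sigma(-iF_{\hat A}).$$

This is the number $n$ of [T1]. It is an integer when $Z$ is empty. In general it is treated here as a real number, since integrality is never needed.

**Theorem 1.1**: *Suppose that $-iF^+_{\hat A}$ is nowhere zero or vanishes transversally, and fix any $m\neq0$. Then $\mathrm{sf}(A_q,\omega_q)-\mathrm{sign}(m)\,qn$ is bounded independently of $q$. In particular, the sequence of spectral flows is bounded if and only if $n=0$.*

This contains Theorem 1.1 of [T1], which requires $m$ to be small when $Z\ne\emptyset$. It follows from the next theorem, which likewise contains Proposition 5.15 of [T1]. By convention, $\mathrm{dist}(\cdot,\emptyset)=1$.

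**Theorem 1.2**: *For each $\Xi>1$ there is a number $\kappa$, depending only on $\Xi$ and the Riemannian manifold $X$, such that the following holds. Let $(A,\omega)$ be a reducible solution to (1.1) whose $\varsigma$ vanishes transversally, and suppose that*

$$|m|\le\Xi,\qquad |p_1(\mathrm{ad}(P))|\le\Xi,\qquad|\varsigma|\ge\Xi^{-1}\mathrm{dist}(\cdot,Z),\qquad r>\kappa .$$

*Then $\mathcal D$ has at most $\kappa$ eigenvalues in $[-1,1]$, and*

$$\Big|\,\mathrm{sf}(A,\omega)-\frac1{2\pi}\int_\Sigma F\,\Big|\le\kappa .$$

***Proof of Theorem 1.1***: Along the sequence, $p_1=0$ and $r$ is proportional to $q$, while $\varsigma$ is a fixed positive multiple of $-\mathrm{sign}(m)\,iF_{\hat A}^+$. So Theorem 1.2 applies with a single $\Xi$ to all but finitely many $q$. Reversing the sign of $\varsigma$ reverses the orientation of $\Sigma$, which accounts for the factor $\mathrm{sign}(m)$. ∎

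The eigenvalue bound makes the treatment of kernels in the definition of spectral flow immaterial. It also shows that the growth with $q$ of the number of small eigenvalues, which Section 1b of [T1] anticipates for large $m$, does not occur at any fixed $m$.

**c) The plan of the proof and its sources**

The difficulty comes from $Z$. The argument in [T1] proves exponential localization of eigenvectors, constructs the small eigenvalues from a succession of model operators, develops an excision principle using spectral boundary conditions, and passes to the double of the complement of a neighborhood of $Z$. Two observations replace these steps.

The first is that, near $Z$, the operator is built from seven scalar operators whose matrix of commutators has rank exactly 6, whatever the curvature of $A$. Completing a square then bounds both the number of small eigenvalues and the speed at which they move when $A$ is flattened near $Z$. This is done in Section 3, after preliminaries in Section 2. The computation is an elementary case of the idea behind the inequalities of Melin [Me] and Hörmander [H], and the rescaling used to count eigenvalues is Witten's [W]. A two-dimensional analog of the insensitivity to $m$ is the result of Bal, Becker and Drouot [BBD] that a magnetic field only slows the edge states of a domain wall.

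The second is that, once $A$ is a product connection near $Z$, a conjugate-linear term makes the zeroth order part of the operator invertible on all of $X$. This is done in Section 4. Such terms appear in the work of Jackiw and Rossi [JR] and in Taubes's proof of the Riemann-Roch theorem [T3]; see also Maridakis [Ma].

Three ideas are retained from [T1]: flattening $A$ near $Z$, converting spectral flow to an index when the zeroth order term is large and invertible (see also [F]), and the final use of Stokes' theorem on $\Sigma$.

**d) Conventions**

The inner product on $\mathfrak{su}(2)$ is $-\frac12\mathrm{trace}$. Repeated indices are summed, $\|\cdot\|$ is the $L^2$ norm, and eigenvalues are counted with multiplicity. The symbol $c_0$ stands for a constant greater than 1 that depends only on $X$ and $\Xi$ and may change from line to line. A function or tensor is *controlled* if, for every $l$, its $C^l$ norm has a bound depending only on $l$, $X$ and $\Xi$. From now on, the hypotheses of Theorem 1.2 are in force and $r>c_0$.

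## 2. Preliminaries

**a) Moving eigenvalues**

Let $H$ be a self-adjoint, first order elliptic operator on $X$, and let $B$ be a symmetric bundle endomorphism. By Theorem VII.3.9 in [K], the (complexified) operators $H+tB$ have an orthonormal basis of eigenvectors $\psi_i(t)$ which, like their eigenvalues $\lambda_i(t)$, are analytic in $t$. The spectral flow from $H$ to $H+B$ is

$$\mathrm{sf}(H,H+B)=\#\{i:\lambda_i(0)<0\le\lambda_i(1)\}-\#\{i:\lambda_i(1)<0\le\lambda_i(0)\}.$$

Spectral flow is additive under concatenation, is invariant under homotopies with fixed endpoints, and vanishes on paths of invertible operators [P]. Thus any path of zeroth order perturbations can be used to compute it. Let $N(H,\lambda)$ be the number of eigenvalues of $H$ in $[-\lambda,\lambda]$.

**Lemma 2.1**: *Suppose that $|\langle\psi,B\psi\rangle|\le C(\|(H+tB)\psi\|+\|\psi\|)\|\psi\|$ for all smooth $\psi$ and all $t\in[0,1]$. Then both $|\mathrm{sf}(H,H+B)|$ and $N(H+B,1)$ are at most $N(H,2e^C)$.*

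***Proof of Lemma 2.1***: One has $|\lambda_i'|=|\langle\psi_i,B\psi_i\rangle|\le C(1+|\lambda_i|)$, so $1+|\lambda_i|$ changes by a factor of at most $e^C$ on $[0,1]$. Any $\lambda_i$ that meets $[-1,1]$ therefore starts in $[-2e^C,2e^C]$. ∎

**b) Reduction to a 2-plane bundle**

The section $\sigma$ gives a parallel splitting $\mathrm{ad}(P)=\mathcal I\oplus\mathfrak L$, which both $\mathcal D$ and $D_A+\Gamma$ preserve. There are finitely many choices for $\mathcal I$, so fix one. On $\mathbb V\otimes\mathcal I$, the operator $D_A+\Gamma$ does not depend on the solution, and $\mathcal D$ differs from it by an endomorphism of norm at most $1+\Xi$. By Lemma 2.1, this summand contributes at most $c_0$ to the spectral flow and to $N(\mathcal D,1)$. Only $\mathbb V\otimes\mathfrak L$ is considered from here on.

On $\mathfrak L$, the map $j=\frac12[\sigma,\cdot\,]$ is a parallel complex structure with values in $\mathcal I$. The curvature of $\mathfrak L$ is $jF$, and

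$$\mathcal D=D_A+r\varsigma_k\rho_k\,j-\tfrac12m(\Gamma+1).$$

The equations in (1.1) say that $d\varsigma=0$ and $F^+=\sqrt2\,mr\varsigma$. Thus $\varsigma$ and $F$ are harmonic. Since $\|F^+\|^2-\|F^-\|^2=4\pi^2p_1(\mathrm{ad}(P))$, it follows that $\|F\|\le c_0r$. Hence $\varsigma$ and $F/r$ are controlled.

**c) Coordinates and a gauge near $Z$**

The allowed sections $\varsigma$ lie in the unit sphere of a finite dimensional space, and every limit $\varsigma_\infty$ of them vanishes transversally. Indeed, the bound $|\varsigma|\ge\Xi^{-1}\mathrm{dist}(\cdot,Z)$ forces each zero of $\varsigma_\infty$ to be a limit of zeros of the approximating sections, and at those zeros $\nabla\varsigma$ has three singular values no smaller than $\Xi^{-1}$. By compactness, it suffices to treat the sections $\varsigma$ near one such $\varsigma_\infty$.

Fix a tubular neighborhood of the zero locus of $\varsigma_\infty$. Let $s$ denote the projection to that locus, with each circle parametrized by $\mathbb R/2\pi\mathbb Z$. The derivative of $\varsigma_\infty$ identifies the orientable normal bundle with $\Lambda^+\otimes\mathcal I$, so $\mathcal I$ is trivial on this neighborhood. Trivialize it, and fix an oriented orthonormal frame $\{v_\alpha\}$ there.

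Now use the components $x_k=\varsigma_k$ as normal coordinates. By the inverse function theorem, there is an $\varepsilon>0$, the same for all $\varsigma$ near $\varsigma_\infty$, such that $(s,x)$ identifies $\{|\varsigma|<4\varepsilon\}$ with $Z\times\{|x|<4\varepsilon\}$. This map and its inverse are controlled. Set $U_l=\{|\varsigma|<l\varepsilon\}$ for $l\le4$. For $l\le3$, fix a controlled function $\chi_l:X\to[0,1]$ that equals 1 on $U_l$ and has compact support in $U_{l+1}$. If $Z$ is empty, then so are the sets $U_l$.

Over $U_4$, regard $\mathfrak L$ as a complex line bundle with $i=j$. Trivialize it along $Z$ so that the connection form is $ib\,ds$, with $b\in[0,1)$ constant on each circle. Extend this trivialization by parallel transport along the rays in the $x$ variable. The connection form is then $i\theta$, where

$$\theta=b\,ds+r\,x_k\vartheta_k,\qquad\vartheta_k=\int_0^1\delta_t^*\big(\iota_{\partial/\partial x_k}F/r\big)\,dt,\qquad\delta_t(s,x)=(s,tx). \tag{2.1}$$

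The 1-forms $\vartheta_k$ are controlled.

**d) Flattening the connection**

For $t\in[0,1]$, let $A^t$ be the connection on $\mathfrak L$ that equals $A$ outside $U_3$ and has connection form $i\theta_t=i(1-\chi_2+t\chi_2)\theta$ on $U_4$. Thus $A^1=A$, while $A^0$ is the product connection on $U_2$. Write the curvature of $A^t$ as $jF_t$. By (2.1), $F_t/r$ is controlled. With $D_t=D_{A^t}$, define

$$H_t=D_t+r\varsigma_k\rho_k\,j-\tfrac12tm(\Gamma+1). \tag{2.2}$$

This path is affine in $t$ and ends at $H_1=\mathcal D$.

The anticommutation rules give $H_0^2=D_0^2+r^2|\varsigma|^2+r(\nabla_\alpha\varsigma)_k\gamma_\alpha\rho_kj$. The Weitzenböck formula for $D_0^2$ and the bound $|F_0|\le c_0r$ then give

$$\|\nabla_{A^0}\psi\|^2+r^2\big\||\varsigma|\psi\big\|^2\le\|H_0\psi\|^2+c_0r\|\psi\|^2. \tag{2.3}$$

Let $\|\cdot\|_{\rm in}$ and $\|\cdot\|_{\rm out}$ be the $L^2$ norms on $U_1$ and on $X-U_1$. Since $|\varsigma|\ge\varepsilon$ on $X-U_1$ and $r>c_0$, it follows from (2.3) that

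$$r\|\psi\|^2_{\rm out}\le c_0\big(r^{-1}\|H_0\psi\|^2+\|\psi\|_{\rm in}^2\big). \tag{2.4}$$

## 3. The estimate near the zero locus

**a) Completing the square**

The frame and gauge from Section 2c turn sections of $\mathbb V\otimes\mathfrak L$ over $U_4$ into $\mathbb C^8$-valued functions. This subsection uses the Hermitian $L^2$ product on such functions.

**Proposition 3.1**: *Let $t\in[0,1]$, and let $\psi$ be smooth with compact support in $U_4$.*

- *If $f$ is a controlled, matrix valued function, then $|\langle\psi,rx_kf\psi\rangle|\le c_0(\|H_t\psi\|+\|\psi\|)\|\psi\|$.*
- *If $\psi$ has support in $U_2$, then $\|\partial_s\psi\|\le c_0(\|H_0\psi\|+\|\psi\|)$.*

On eigenvectors with bounded eigenvalue, both bounds improve on (2.3) by a factor of $\sqrt r$.

***Proof of Proposition 3.1***: There are three parts.

*Part 1*: Introduce seven symmetric scalar operators and seven constant Hermitian matrices:

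$$Y_\alpha=-i(v_\alpha+\tfrac12\mathrm{div}\,v_\alpha)+\theta_t(v_\alpha),\qquad Y_{4+k}=rx_k,\qquad g_\alpha=i\gamma_\alpha,\qquad g_{4+k}=i\rho_k .$$

The $g_a$ anticommute and have square 1, and $H_t$ differs from $G=g_aY_a$ by a controlled endomorphism.

Call an operator *affine* if it has the form $f_aY_a+f_0$ with controlled, matrix valued coefficients. Write $\equiv$ for equality modulo affine operators. If $f$ is controlled, then so is $[Y_a,f]$. Direct computation gives

$$i[Y_a,Y_b]\equiv r\,\Omega_{ab},\qquad\Omega=\begin{pmatrix}F_t/r&M\\-M^T&0\end{pmatrix},\qquad M_{\alpha k}=v_\alpha(x_k). \tag{3.1}$$

The real antisymmetric $7\times7$ matrix $\Omega$ has rank 6 at every point. To see this, note that $M$ is injective and that $\partial_s$ spans the kernel of $M^T$. If $\Omega(w,w')=0$ with $w\in\mathbb R^4$ and $w'\in\mathbb R^3$, then $w$ is a multiple of $\partial_s$, and the equation $Mw'=-F_tw/r$ determines $w'$. So the kernel has dimension at most 1. It is nonzero because 7 is odd.

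At each point, a suitable orthonormal basis therefore puts $\Omega$ in block diagonal form, with one zero entry and three blocks $\mu_l\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, where $\mu_l>0$. Let $\mu=\mu_1+\mu_2+\mu_3$, and let $J$ be the matrix obtained by replacing each $\mu_l$ by 1. Working in this basis shows that

$$\|J\|_{\rm op}\le1,\qquad\ker J=\ker\Omega,\qquad J_{ab}\Omega_{ab}=2\mu,\qquad\tfrac i2\Omega_{ab}g_ag_b\le\mu . \tag{3.2}$$

Invariantly, $iJ$ is the difference of the projections onto the positive and negative eigenspaces of $i\Omega$. So $J$ is a smooth function of $\Omega$ on the open set of antisymmetric matrices of rank 6. Now $\Omega$ is controlled and $M^TM\ge c_0^{-1}$, so $\Omega$ stays in a fixed compact subset of that set. Hence $J$ is controlled.

*Part 2*: Define

$$z_a=Y_a-iJ_{ab}Y_b,\qquad\|z\psi\|^2=\sum_a\|z_a\psi\|^2 .$$

Every affine operator $Q$ obeys

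$$|\langle\psi,Q\psi\rangle|\le c_0(\|z\psi\|+\|\psi\|)\|\psi\|. \tag{3.3}$$

Indeed, $2Y_a$ differs from $z_a+z_a^*$ by a controlled function, so it is enough to check the bound for $fz_a$ and $fz_a^*$ with $f$ controlled. The first case is the Cauchy-Schwarz inequality. For the second, write

$$\langle\psi,fz_a^*\psi\rangle=\langle f^*z_a\psi+[z_a,f^*]\psi,\ \psi\rangle$$

and note that $[z_a,f^*]$ is controlled.

*Part 3*: Expanding the square and using $\|J\|_{\rm op}\le1$ gives

$$\|z\psi\|^2\le2\,\mathrm{Re}\,\big\langle\psi,\ (Y_aY_a-iY_aJ_{ab}Y_b)\psi\big\rangle .$$

By (3.1) and (3.2), the two operators on the right obey

- $Y_aY_a=G^2-\frac12g_ag_b[Y_a,Y_b]\equiv G^2+\frac i2r\,\Omega_{ab}g_ag_b$,
- $iY_aJ_{ab}Y_b\equiv\frac i2J_{ab}[Y_a,Y_b]\equiv r\mu$.

The terms with a factor of $r$ combine to $r(\frac i2\Omega_{ab}g_ag_b-\mu)$, which is nonpositive by (3.2). The affine terms are bounded by (3.3). Thus

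$$\|z\psi\|^2\le2\|G\psi\|^2+c_0(\|z\psi\|+\|\psi\|)\|\psi\|,$$

and therefore

$$\|z\psi\|\le c_0(\|H_t\psi\|+\|\psi\|). \tag{3.4}$$

The first bullet of the proposition follows from (3.3) and (3.4) with $Q=fY_{4+k}$.

For the second bullet, take $t=0$, so that $\theta_0$ and $F_0$ vanish on $U_2$. Write $\partial_s=w_\alpha v_\alpha$. On $U_2$, the vector $(w,0)$ lies in $\ker\Omega=\ker J$. Hence $w_\alpha z_\alpha=w_\alpha Y_\alpha$ there, and this operator differs from $-i\partial_s$ by a controlled function. Now apply (3.4). ∎

**b) Counting small eigenvalues**

**Lemma 3.2**: *If $\lambda\ge1$ and $r>c_0\lambda$, then $N(H_0,\lambda)$ has a bound depending only on $\lambda$, $X$ and $\Xi$.*

***Proof of Lemma 3.2***: Let $\psi$ be in the span of the eigenvectors being counted, so that $\|H_0\psi\|\le\lambda\|\psi\|$. Then $\|H_0(\chi_1\psi)\|\le c_0\lambda\|\psi\|$, and (2.4) gives $\|\psi\|^2_{\rm in}\ge\frac12\|\psi\|^2$. Define a compactly supported function on $Z\times\mathbb R^3$ by

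$$u(s,y)=r^{-3/4}(\chi_1\psi)(s,y/\sqrt r).$$

Then $\|u\|\ge c_0^{-1}\|\psi\|$, so the linear map $\psi\mapsto u$ is injective. Moreover,

$$\|\partial_su\|^2+\|\nabla_yu\|^2+\big\||y|u\big\|^2\le c_0\lambda^2\|u\|^2 .$$

Here the first term is bounded by the second bullet of Proposition 3.1, and the other two by (2.3) divided by $r$. By the min-max principle, $N(H_0,\lambda)$ is at most the number of eigenvalues in $[0,c_0\lambda^2]$ of $-\partial_s^2-\Delta_y+|y|^2$, acting on $\mathbb R^{16}$-valued functions on $Z\times\mathbb R^3$. This operator has discrete spectrum and depends only on the number of circles in $Z$, which is at most $c_0$. ∎

## 4. Computing the spectral flow

This section proves Theorem 1.2. Three stages of deformation reduce the spectral flow to an index, which is then evaluated.

**a) STAGE 1: From $\mathcal D$ to $H_0$**

By (2.1) and (2.2), the endomorphism $B=H_1-H_0$ has the form $rx_kf_k+f_0$. Here $|f_0|\le c_0$, and $f_k=i\chi_2\vartheta_k(v_\alpha)\gamma_\alpha$ is controlled and supported in $U_3$. Applying the first bullet of Proposition 3.1 to $\chi_3\psi$ gives

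$$|\langle\psi,B\psi\rangle|\le c_0(\|H_t\psi\|+\|\psi\|)\|\psi\|$$

for every section $\psi$ over $X$ and every $t\in[0,1]$. Lemmas 2.1 and 3.2 now give

$$|\mathrm{sf}(H_0,\mathcal D)|\le c_0\qquad\text{and}\qquad N(\mathcal D,1)\le c_0. \tag{4.1}$$

The second inequality is the eigenvalue bound in Theorem 1.2.

**b) STAGE 2: The conjugate-linear term**

Let $\tau$ be the endomorphism of $\mathfrak L$ given by $\chi_1$ times complex conjugation in the gauge of Section 2c. It is symmetric, it anticommutes with $j$, and $\tau^2=\chi_1^2$. Since $A^0$ is the product connection on $U_2$, the derivative $\nabla_{A^0}\tau$ is bounded by $c_0$ and vanishes on $U_1$.

The endomorphism $\Gamma\tau$ anticommutes with each $\gamma_\alpha$ and each $\rho_kj$. Thus

$$(H_0+t\Gamma\tau)^2=H_0^2+t^2\chi_1^2+t\,\gamma_\alpha\Gamma\,\nabla_{A^0\alpha}\tau .$$

For $0\le t\le r$, this identity and (2.4) give

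$$\begin{aligned}\|(H_0+t\Gamma\tau)\psi\|^2&\ge\|H_0\psi\|^2+t^2\|\psi\|^2_{\rm in}-c_0r\|\psi\|_{\rm out}^2\\&\ge(1-c_1/r)\|H_0\psi\|^2+(t^2-c_1)\|\psi\|_{\rm in}^2,\end{aligned}$$

where $c_1>1$ is a particular value of $c_0$.

Suppose that $r>c_1$ and $t\in[c_1,r]$. An element of the kernel of $H_0+t\Gamma\tau$ then has $H_0\psi=0$ and $\|\psi\|_{\rm in}=0$, so it vanishes by (2.4). There is therefore no spectral flow on this interval. On $[0,c_1]$ the perturbation has norm at most $c_1$, so Lemmas 2.1 and 3.2 apply. Hence

$$|\mathrm{sf}(H_0,\ H_0+r\Gamma\tau)|\le c_0. \tag{4.2}$$

**c) STAGE 3: From spectral flow to an index**

The operator reached in STAGE 2 is

$$H_0+r\Gamma\tau=D_0+r\Gamma\Psi,\qquad\Psi=\varsigma_kR_k\,j+\tau .$$

The endomorphism $\Psi$ is symmetric and commutes with $\Gamma$ and with each $\gamma_\alpha$. It obeys $|\nabla_{A^0}\Psi|\le c_0$ and, on the whole of $X$,

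$$\Psi^2=|\varsigma|^2+\chi_1^2\ge c_0^{-1}.$$

Let $\hat\Psi$ be the involution $(|\varsigma|^2+\chi_1^2)^{-1/2}\Psi$, and set $\hat D=\frac12(D_0+\hat\Psi D_0\hat\Psi)$. This is the direct sum of the Dirac operators of the two eigenbundles of $\hat\Psi$, each with its projected connection. It differs from $D_0$ by an endomorphism of norm at most $c_0$.

Let $D'$ lie on the segment from $D_0$ to $\hat D$, and let $\Psi'$ lie on the segment from $\Psi$ to $\hat\Psi$. Then $D'$ anticommutes with $\Gamma$. So $D'+t\Gamma$ is invertible for $t\ne0$, and

$$(D'+r\Gamma\Psi')^2=D'^2+r^2\Psi'^2-r\Gamma[D',\Psi']\ge c_0^{-1}r^2-c_0r>0 .$$

The operators $D_t+\Gamma$ are also invertible. Consequently

$$\mathrm{sf}(D_A+\Gamma,\ D_0+r\Gamma\Psi)=\mathrm{sf}(\hat D+r\Gamma,\ \hat D+r\Gamma\hat\Psi).$$

The straight path between the last two operators is constant on the eigenbundle $\hat\Psi=1$. On the eigenbundle $\hat\Psi=-1$, it is $\hat D+t\Gamma$ with $t$ decreasing from $r$ to $-r$. Eigenvalues cross zero only at $t=0$. The $\Gamma=1$ part of the kernel of $\hat D$ crosses downward, and the $\Gamma=-1$ part crosses upward.

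Let $\eth$ be the part of $\hat D$ on the eigenbundle $\hat\Psi=-1$ that maps the $\Gamma=1$ summand to the $\Gamma=-1$ summand. The conclusion is that

$$\mathrm{sf}(D_A+\Gamma,\ H_0+r\Gamma\tau)=-\mathrm{index}(\eth). \tag{4.3}$$

**d) The index**

Let $S^\pm$ be the locally defined spinor bundles. Then $\mathbb V\otimes\mathbb C=(S^+\oplus S^-)\otimes S^+$, with $\gamma_\alpha$ and $\Gamma$ acting on the first factor and $R_k$ on the second. So the complexification of $\eth$ is the chiral Dirac operator twisted by the rank 2 bundle $E\subset S^+\otimes_{\mathbb R}\mathfrak L$ on which $\hat\Psi=-1$.

The Atiyah-Singer theorem for Clifford modules (Section 4.1 of [BGV]) states that

$$\mathrm{index}(\eth)=\int_X\Big(\mathrm{ch}_2(E)-\tfrac1{24}\mathrm{rank}(E)\,p_1(TX)\Big).$$

The integrand is made of Chern-Weil forms, which are globally defined whether or not $X$ is spin. The form $\mathrm{ch}_2(E)$ is computed separately on two regions.

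*On $U_2$*: Here $A^0$ is flat and $|\nabla_{A^0}\hat\Psi|\le c_0$. The curvature of a projected connection is bounded in terms of the ambient curvature and the derivative of the projection. Thus $|\mathrm{ch}_2(E)|\le c_0$.

*On $X-U_2$*: Here $\hat\Psi=Rj$ with $R=|\varsigma|^{-1}\varsigma_kR_k$. Trivialize $\mathcal I$ locally, and let $S\subset S^+$ be the line on which $R=i$. The bundle $E$ is where $R=j=\pm i$, so

$$E=(S\otimes_{\mathbb C}\mathfrak L)\oplus(S\otimes_{\mathbb C}\mathfrak L)^{-1}.$$

The map $\nu\mapsto\nu_kR_k$ identifies $K$ with $\mathrm{Hom}(S^{-1},S)=S^2$. It is complex linear because $R_1R_2=R_3$. Both identifications respect the projected connections. If $e_K$ denotes the Euler form of $K$, then

$$\mathrm{ch}_2(E)=\Big(\tfrac12e_K-\tfrac1{2\pi}F_0\Big)^2,\qquad|e_K|\le c_0 .$$

Since $F_0$ vanishes on $U_2$, the two computations together give

$$\Big|\,\mathrm{index}(\eth)-\frac1{4\pi^2}\int_XF_0\wedge F_0+\frac1{2\pi}\int_{X-Z}F_0\wedge e_K\,\Big|\le c_0 .$$

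The term with $F_0\wedge F_0$ is $p_1(\mathrm{ad}(P))$, which is bounded by $\Xi$. The form $F_0$ is closed with compact support in $X-Z$, and the Euler class of $K$ is Poincaré dual to $\Sigma$ there. Hence $\int F_0\wedge e_K=\int_\Sigma F_0$. (If $\mathcal I$ is nontrivial, apply this fact on its double cover.)

Finally, $F-F_0=d(\chi_2\theta)$, and $\theta=b\,ds$ along $Z$ with $0\le b<1$. Stokes' theorem gives

$$\Big|\int_\Sigma(F-F_0)\Big|=\Big|\int_{\partial\Sigma}b\,ds\Big|\le c_0 .$$

Therefore

$$\Big|\,\mathrm{index}(\eth)+\frac1{2\pi}\int_\Sigma F\,\Big|\le c_0. \tag{4.4}$$

By (4.1), (4.2), (4.3) and Section 2b, $\mathrm{sf}(A,\omega)$ differs from $-\mathrm{index}(\eth)$ by at most $c_0$. With (4.4), this proves Theorem 1.2. ∎
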